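\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cF{{\mathcal F}}
\def\cZ{{\mathcal Z}}
\def\e{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{A short proof of the centralizer dichotomy for derived-from-Anosov systems on $\TT^3$}
\author{Claude}
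\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gan, Shi, Xu and Zhang proved that a partially hyperbolic diffeomorphism of $\TT^3$ with hyperbolic linear part has virtually trivial centralizer, unless it is smoothly linearizable. We give a short proof which uses no accessibility theory, no periodic data and no earlier rigidity theorem. It also applies to $C^1$ diffeomorphisms, for which the conjugacy obtained is bi-H\"older of every exponent less than one.
\end{abstract}

\section{Introduction}

For a $C^r$ diffeomorphism $f$ of a closed manifold $M$, $r\in[1,\infty]$, the \emph{$C^r$-centralizer} is the group
$$\cZ^r(f)=\{g\in\diff^r(M): g\circ f=f\circ g\}.$$
It is \emph{trivial} if it consists of the powers of $f$, and \emph{virtually trivial} if these powers form a subgroup of finite index. Smale \cite{Sm} asked whether triviality is typical. The answer is positive in the $C^1$ topology \cite{BCW} and among smooth Anosov diffeomorphisms of tori \cite{PY}. For some partially hyperbolic systems one can also describe the exceptions \cite{DWX}.

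We call $f\in\diff^1(\TT^3)$ \emph{partially hyperbolic} if there are a continuous invariant splitting into line bundles $T\TT^3=E^s\oplus E^c\oplus E^u$ and an integer $n\geq1$ such that, at every point,
$$2\|Df^n|_{E^s}\|\leq\min\{1,\|Df^n|_{E^c}\|\},\qquad
\|Df^n|_{E^u}\|\geq2\max\{1,\|Df^n|_{E^c}\|\}.$$
The \emph{linear part} $L_f\in {\rm GL}(3,\ZZ)$ is the action of $f$ on $\pi_1(\TT^3)$. When $L_f$ is hyperbolic, $f$ is \emph{derived-from-Anosov}. Ma\~n\'e's examples \cite{M} show that such a map need not be Anosov. The invariant foliations of these maps are well understood \cite{BI,Ha,U,Po,HP}.

\medskip

We give a new proof of the following two theorems of Gan, Shi, Xu and Zhang \cite{GSXZ}, where the second is stated for $r>1$.

\begin{theoremalph}\label{thm.A}
For a partially hyperbolic derived-from-Anosov $f\in\diff^\infty(\TT^3)$, one of the following holds:
\begin{itemize}
\item $\cZ^\infty(f)$ is virtually trivial, and at most $|\det(L_f-\Id)|$ of its elements are homotopic to the identity;
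\item $f$ is $C^\infty$-conjugate to $L_f$, and so $\cZ^\infty(f)\cong\cZ^\infty(L_f)$.
\end{itemize}
\end{theoremalph}

\begin{theoremalph}\label{thm.B}
For a partially hyperbolic derived-from-Anosov $f\in\diff^r(\TT^3)$, with $1\leq r<\infty$, one of the following holds:
\begin{itemize}
\item $\cZ^r(f)$ is virtually trivial, and at most $|\det(L_f-\Id)|$ of its elements are homotopic to the identity;
\item $f$ is Anosov, and is conjugate to $L_f$ by a homeomorphism $h$ such that $h$ and $h^{-1}$ are $C^{r-\e}$ for all $\e\in(0,r)$.
\end{itemize}
\end{theoremalph}

\begin{Remark}
If $r$ is not an integer, the proof gives a $C^r$ conjugacy, as in \cite{GSXZ}. The case $r=1$ answers Question~1 of \cite{GSXZ}, with $C^{1-\e}$ understood in the H\"older sense. We do not claim that $h$ is $C^1$ in that case.
\end{Remark}

Both halves of the proof in \cite{GSXZ} rest on a theorem of Gan--Shi and Hammerlindl--Shi \cite{GS,HS}: for $r>1$, a non-accessible $f$ is Anosov and has the same periodic center exponents as $L_f$. The rigid half also needs a version of the argument of \cite{GS} for the other two directions, the $C^1$ regularity of codimension one Anosov foliations, and Journ\'e's lemma \cite{J}. For smooth $f$ which is already known to be Anosov, one could instead finish with the global rigidity theorems of Rodriguez Hertz \cite{RH} or Rodriguez Hertz--Wang \cite{RHW}.

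None of these results is used here. Apart from textbook facts, we quote only the topological description of the foliations and of the Franks semi-conjugacy $h$ (Theorem~\ref{thm.structure}), which is also the starting point of \cite{GSXZ}. The proof has three steps.
\begin{enumerate}
\item A commuting map which preserves each fiber of $h$ is the identity. Otherwise its displacement, which is bounded, would grow exponentially along the iterates of an unstable arc.
\item If the centralizer has rank two, all invariant measures have the Lyapunov exponents of the linear action. This comes from integrating the chain rule along the two strong foliations. In particular $f$ is Anosov.
\item The map $h$ is then affine along each one-dimensional foliation, because a certain ratio of lengths is constant by the Riemann--Lebesgue lemma.
\end{enumerate}
Only the third step needs $r>1$.

Several ingredients come from earlier work. From \cite{GSXZ} we keep the division according to rank, the saturation of fixed point sets by strong leaves, and the use of a commuting map whose linear part expands only the center direction. Claim~\ref{cl.straight} is a simple case of the straightening of $su$-leaves by $h$ found in \cite{HU,HS}. The measure $\mu$ of Section~\ref{s.lemmas} and the bound on its center exponent go back to Ures \cite{U}; we include direct proofs. Comparing a cocycle along several Lyapunov directions is in the spirit of \cite{KNT}, and the computation in the second step is that of Frullani's integral. The third step is an elementary form of the method of Katok--Lewis \cite{KL} and Katok--Spatzier \cite{KS}, which combines affine structures on leaves with elements acting almost isometrically on them. Its closest predecessor is the work of Kalinin and Katok \cite{KK}, where the semi-conjugacy is shown to be affine along almost every leaf.

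\section{Preliminaries}

From now on $f\in\diff^1(\TT^3)$ is partially hyperbolic and derived-from-Anosov, $L=L_f$, and $F$ is a lift of $f$ to $\RR^3$. Foliations, flows, functions and subsets of $\TT^3$ are denoted by the same symbols as their $\ZZ^3$-periodic lifts.

\subsection{Dynamical coherence}

The bundles $E^s$ and $E^u$ are tangent to unique foliations $\cF^s$ and $\cF^u$ \cite{HPS}. By Franks \cite{F}, there is a continuous surjection $H:\RR^3\to\RR^3$ such that $H-\Id$ is $\ZZ^3$-periodic and $H\circ F=L\circ H$. Let $h$ be the induced map of $\TT^3$.

\begin{Theorem}[\cite{BI,Ha,U,Po,HP}]\label{thm.structure}
The matrix $L$ has real eigenvalues $\lambda_s,\lambda_c,\lambda_u$ with $|\lambda_s|<|\lambda_c|<|\lambda_u|$. Let $e_s,e_c,e_u$ be corresponding unit eigenvectors. There are invariant foliations $\cF^{cs},\cF^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, which intersect in a foliation $\cF^c$ tangent to $E^c$. On $\RR^3$ they have the following properties.
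\begin{itemize}
\item[(a)] Each leaf of $\cF^u$ meets each leaf of $\cF^{cs}$ exactly once, and likewise for $\cF^s$ and $\cF^{cu}$.
\item[(b)] $H$ maps each leaf of $\cF^{cs}$, $\cF^{cu}$, $\cF^c$ onto a translate of $\RR e_s\oplus\RR e_c$, $\RR e_c\oplus\RR e_u$, $\RR e_c$ respectively.
\item[(c)] Each fiber $H^{-1}(z)$ is a point or a compact arc in a leaf of $\cF^c$.
\end{itemize}
\end{Theorem}

For these statements under pointwise partial hyperbolicity, see \cite[Appendix A]{Po} and \cite[Section 3]{HP}, or the summary in \cite[Section 2.1]{RUY}.

\begin{Notation}
Theorems~\ref{thm.A} and~\ref{thm.B} are unchanged when $f$ is replaced by $f^{-1}$, so we assume $|\lambda_s|<1<|\lambda_c|$. We write $H=H_se_s+H_ce_c+H_ue_u$. For $i\in\{s,c,u\}$, an \emph{$i$-arc} is a compact arc, possibly a point, in a leaf of $\cF^i$. The length of an arc $I$ is $|I|$.
\end{Notation}

\begin{Corollary}\label{co.monotone}
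On each leaf of $\cF^i$ in $\RR^3$, the function $H_i$ is monotone and onto $\RR$. It is a homeomorphism for $i=s,u$. The center leaves are the preimages under $H$ of the lines parallel to $e_c$. Moreover, there is $K>0$ such that every $i$-arc $I$ satisfies
\begin{equation}\label{eq.length}
|I|\leq K(1+|H_i(I)|),\qquad |H_i(I)|\leq K(1+|I|).
\end{equation}
\end{Corollary}

\begin{proof}
By (c), a leaf of $\cF^{cs}$, $\cF^{cu}$ or $\cF^c$ is the full preimage of its image. By (b), the leaves of $\cF^{cs}$ and $\cF^{cu}$ are therefore the level sets of $H_u$ and $H_s$, and (a) gives the statement for $i=s,u$. On a center leaf, $H_c$ is onto and has connected fibers, so it is monotone. By compactness of $\TT^3$, there is then $K$ such that $H_i$ varies by at least $1$ on every $i$-arc of length $K$. This gives the first inequality. The second holds, after increasing $K$, because $H-\Id$ is bounded.
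\end{proof}

In particular, fibers of $H$ have length at most $K$. Also, since the leaves are lines and vary continuously, $i$-arcs of bounded length in $\RR^3$ depend continuously on their endpoints.

\subsection{Linearization of the centralizer}

Since $\pm1$ are not eigenvalues of $L$, its characteristic polynomial is irreducible over $\QQ$. The rational vectors orthogonal to $e_i$ form a proper $L^T$-invariant subspace of $\QQ^3$, so
\begin{equation}\label{eq.irrational}
k\cdot e_i\neq0\qquad\text{for all } k\in\ZZ^3\setminus\{0\},\ i\in\{s,c,u\}.
\end{equation}
Thus lines parallel to $e_i$ are dense in $\TT^3$.

\begin{Lemma}\label{l.affine}
For $g\in\cZ^1(f)$ there is a fixed point $v_g\in\TT^3$ of $L$ such that the affine map $A_g(z)=L_gz+v_g$ satisfies $h\circ g=A_g\circ h$. The map $g\mapsto A_g$ is a homomorphism, and $g$ preserves $E^i$ and $\cF^i$ for $i=s,c,u$.
\end{Lemma}

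\begin{proof}
Let $G$ be a lift of $g$. Then $L_gL=LL_g$, and $G\circ F=F\circ G+m$ for some $m\in\ZZ^3$. Put $v=(\Id-L)^{-1}m$, which projects to a fixed point of $L$. The periodic map $D=H\circ G-L_g\circ H-v$ satisfies $D\circ F=L\circ D$. Its image is bounded and $L$-invariant, so $D=0$ by hyperbolicity. As $h$ is onto, $A_g$ is unique and $g\mapsto A_g$ is a homomorphism.

The derivative $Dg$ carries $E^s\oplus E^c\oplus E^u$ to a dominated splitting for $f$ with the same dimensions, and such a splitting is unique \cite[Appendix B]{BDV}. So $g$ preserves the three bundles, and hence $\cF^s$ and $\cF^u$. It preserves $\cF^c$ by Corollary~\ref{co.monotone}, since $L_g$ preserves the eigenlines of $L$.
\end{proof}

For $g\in\cZ^1(f)$ and $i\in\{s,c,u\}$, write
$$L_ge_i=\lambda_i(g)e_i,\qquad \Lambda_i(g)=\log|\lambda_i(g)|,\qquad \beta^i_g(x)=\log\|Dg|_{E^i(x)}\|.$$
Then $\Lambda=(\Lambda_s,\Lambda_c,\Lambda_u)$ is a homomorphism from $\cZ^1(f)$ to the plane $P\subset\RR^3$ of vectors whose coordinates add up to zero.

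\begin{Lemma}\label{l.discrete}
The image of $\Lambda$ is discrete. If $\Lambda_i(g)=0$ for some $i$, then $L_g=\pm\Id$.
\end{Lemma}

\begin{proof}
A bound on $\Lambda(g)$ bounds the integer matrix $L_g$, which is diagonal in a fixed basis. If $L_ge_i=\pm e_i$, the rows of $L_g\mp\Id$ vanish by \eqref{eq.irrational}.
\end{proof}

Since $\Lambda(f)\neq0$, the group $\Lambda(\cZ^r(f))$ is either infinite cyclic or a lattice in $P$ when $f$ is $C^r$. We say accordingly that $\cZ^r(f)$ has \emph{rank one} or \emph{rank two}.

\subsection{Regularity}

The next two lemmas are classical, and their short proofs are recalled in Appendix~\ref{s.appendix}. In both, $1<r<\infty$. The first is the distortion estimate behind the affine structures of \cite{KL}. The second is Bernstein's theorem on separately smooth functions.

\begin{Lemma}\label{l.density}
Let $a\in\diff^r(\TT^3)$ be Anosov with one-dimensional unstable bundle $E$, and let $R>0$. On the unstable arc of radius $R$ about $x$, parametrized by arclength, the functions
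$$y\longmapsto\log\|Da^{-n}|_{E(y)}\|-\log\|Da^{-n}|_{E(x)}\|$$
are bounded and converge in $C^{r-1}$ as $n\to+\infty$, uniformly in $x$.
\end{Lemma}

\begin{Lemma}\label{l.bernstein}
Let $w:\TT^3\to\RR$ be continuous. Suppose that the functions $t\mapsto w(z+te_i)$ are bounded in $C^r$, uniformly in $z\in\TT^3$ and $i\in\{s,c,u\}$. Then $w$ is $C^q$ for all $q<r$, and $w$ is $C^r$ if $r$ is not an integer.
\end{Lemma}

\section{The centralizer dichotomy: proof of Theorems \ref{thm.A} and \ref{thm.B}}

After some preparation, we show that rank one gives the first alternative of the theorems and that rank two gives the second.

\subsection{Preliminary lemmas}\label{s.lemmas}

For $i=s,u$, let $\Phi^i_t(x)$ be the point of $\cF^i(x)$ at which $H_i=H_i(x)+t$. By Corollary~\ref{co.monotone}, this defines continuous flows on $\RR^3$, which descend to $\TT^3$.

\begin{Lemma}\label{l.flows}
There is a continuous function $\varphi:\TT^3\times\RR\to\RR$ such that
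\begin{equation}\label{eq.flows}
H(\Phi^s_tx)=H(x)+te_s,\qquad H(\Phi^u_tx)=H(x)+te_u+\varphi(x,t)e_c.
\end{equation}
For $g\in\cZ^1(f)$ and $i=s,u$,
\begin{equation}\label{eq.scaling}
g\circ\Phi^i_t=\Phi^i_{\lambda_i(g)t}\circ g,\qquad
\varphi(gx,\lambda_u(g)t)=\lambda_c(g)\varphi(x,t).
\end{equation}
\end{Lemma}

\begin{proof}
If $y\in\cF^s(x)$, then $L^n(Hy-Hx)=HF^ny-HF^nx$ is bounded for $n\geq0$, so $Hy-Hx\in\RR e_s$. If $y\in\cF^u(x)$, it is bounded for $n\leq0$, so $Hy-Hx\in\RR e_c\oplus\RR e_u$. This gives \eqref{eq.flows}, and \eqref{eq.scaling} follows from Lemma~\ref{l.affine}.
\end{proof}

Let $N$ be the set of points $z$ for which $H^{-1}(z)$ is not a single point.

\begin{Lemma}\label{l.measure}
\begin{enumerate}
\item The set $N$ is invariant under translation by $\RR e_s$, meets each line parallel to $e_c$ in a countable set, and has zero Lebesgue measure.
\item There is a unique probability measure $\mu$ on $\TT^3$ with $h_*\mu=\Leb$.
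\item Let $\mu_n$ be probability measures such that $h_*\mu_n$ is an average of uniform distributions on segments of length $T_n$ parallel to $e_i$. If $T_n\to\infty$, then $\mu_n\to\mu$ weakly.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq.flows}, $\Phi^s_t$ maps $H^{-1}(z)$ bijectively onto $H^{-1}(z+te_s)$. A center leaf contains only countably many disjoint nondegenerate arcs. The set $N$ is Borel, since the diameter of $H^{-1}(z)$ is upper semicontinuous, so it is null by Fubini's theorem. This proves (1). Item (2) follows, because $h^{-1}$ is well defined and continuous outside $N$. In (3), the Fourier coefficient of $h_*\mu_n$ at a fixed $k\neq0$ is $O(1/T_n)$ by \eqref{eq.irrational}. Hence every accumulation point of $(\mu_n)$ projects to $\Leb$, and equals $\mu$.
\end{proof}

\begin{Lemma}\label{l.exponent}
The number $\chi=\int\beta^c_f\,d\mu$ satisfies $\chi\geq\log|\lambda_c|>0$.
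\end{Lemma}

\begin{proof}
Let $\ell(z,t)$ be the length of the $c$-arc $H^{-1}\big(z+[-\frac t2,\frac t2]e_c\big)$. For fixed $t>0$, this is an upper semicontinuous function of $z\in\TT^3$. It is bounded above by \eqref{eq.length}, and bounded away from zero because $H$ is uniformly continuous. Since $\Leb$ is translation invariant and $N$ is null, the monotone function $t\mapsto\int\ell(z,t)\,dz$ is additive. It therefore equals $Ct$ for a constant $C$.

Put $\lambda=|\lambda_c|$ and $b_n=\int\log\ell(z,\lambda^{-n})\,dz$. Jensen's inequality gives
$$b_n\leq\log C-n\log\lambda.$$
On the other hand, $L$ preserves $\Leb$, so
$$b_{n-1}-b_n=\int\log\frac{\ell(Lz,\lambda^{1-n})}{\ell(z,\lambda^{-n})}\,dz.$$
The fraction is $|F(I)|/|I|$ for a $c$-arc $I$ which, when $z\notin N$, shrinks to the point $H^{-1}(z)$ as $n\to\infty$. By bounded convergence $b_{n-1}-b_n\to\chi$. Thus $-\chi=\lim b_n/n\leq-\log\lambda$.
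\end{proof}

\subsection{Rank one: virtual triviality}

The main result of this subsection holds whatever the rank.

\begin{Theorem}\label{thm.injective}
The homomorphism $g\mapsto A_g$ is injective on $\cZ^1(f)$.
\end{Theorem}

\begin{proof}
Suppose that $A_g=\Id$. Then $g$ has a lift $G$ with $H\circ G=H$. This lift commutes with integer translations and with $\Phi^s$ and $\Phi^u$. It also commutes with $F$: applying $H$ to $G\circ F=F\circ G+m$ gives $m=0$. Hence
$$U=\{x: G(x)\neq x\}$$
is periodic and invariant under $F$, $\Phi^s$ and $\Phi^u$, and $H(U)\subset N$. Assume, for a contradiction, that $U\neq\emptyset$.

\begin{Claim}\label{cl.straight}
For all $x\in U$ and $t\in\RR$, one has $\varphi(x,t)=0$.
\end{Claim}

\begin{proof}[Proof of the claim]
Fix $p\in\TT^3$ with $h(p)\notin N$, and let $x\in U$, $t\in\RR$. For every $\sigma$, the point $H(\Phi^u_t\Phi^s_\sigma x)$ is in $N$. By \eqref{eq.flows} and the invariance of $N$ under $\RR e_s$,
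$$H(x)+te_u+\varphi(\Phi^s_\sigma x,t)e_c\in N.$$
So the continuous function $\sigma\mapsto\varphi(\Phi^s_\sigma x,t)$ takes countably many values, and is constant. The closure in $\TT^3$ of the $\Phi^s$-orbit of $x$ is mapped by $h$ onto $\TT^3$. It therefore contains $p$, the only preimage of $h(p)$. We conclude that $\varphi(x,t)=\varphi(p,t)$ for all $x\in U$.

By \eqref{eq.flows}, $\varphi(x,t+t')=\varphi(x,t)+\varphi(\Phi^u_tx,t')$. Taking $x\in U$, we see that $\varphi(p,\cdot)$ is additive, so $\varphi(p,t)=\theta t$ for some $\theta\in\RR$. Now \eqref{eq.scaling}, applied to $f$ at a point of $U$, gives $\theta\lambda_u=\theta\lambda_c$. Hence $\theta=0$.
\end{proof}

Let $I(x)$ be the $c$-arc from $x$ to $G(x)$, and let $\delta(x)=|I(x)|$. The arc lies in a fiber of $H$, so $\delta\leq K$ and $I(x)$ varies continuously. Let $\Psi(x)$ be the logarithm of the mean value of $\|DF|_{E^c}\|$ on $I(x)$, with $\Psi(x)=\beta^c_f(x)$ for $x\notin U$. Then $\Psi$ is continuous on $\TT^3$, and $\Psi=\beta^c_f$ $\mu$-almost everywhere because $h(U)\subset N$. Since $F(I(x))=I(Fx)$,
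$$\log\delta\circ f-\log\delta=\Psi\qquad\text{on }U.$$

Fix $x\in U$, and let $\mu_n$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto f^n(\Phi^u_tx)$. Its support is a compact subset of $U$. By the claim, $h_*\mu_n$ is the uniform distribution on a segment of length $|\lambda_u|^n$ parallel to $e_u$. So $\mu_n\to\mu$ by Lemma~\ref{l.measure}, and Lemma~\ref{l.exponent} gives
$$\int\log\delta\,d\mu_{n+1}-\int\log\delta\,d\mu_n=\int\Psi\,d\mu_n\longrightarrow\chi>0.$$
Thus $\int\log\delta\,d\mu_n\to+\infty$, which contradicts $\delta\leq K$.
\end{proof}

\begin{Corollary}\label{co.rank-one}
At most $|\det(L-\Id)|$ elements of $\cZ^1(f)$ are homotopic to the identity. If $f$ is $C^r$, $r\in[1,\infty]$, and $\cZ^r(f)$ has rank one, then $\cZ^r(f)$ is virtually trivial.
\end{Corollary}

\begin{proof}
If $L_g=\Id$, then $A_g$ is the translation by one of the $|\det(L-\Id)|$ fixed points of $L$, and $A_g$ determines $g$. By Lemma~\ref{l.discrete}, it follows that $\Lambda$ has finite kernel. In rank one, $\Lambda(f)$ generates a subgroup of finite index in $\Lambda(\cZ^r(f))$, so $f$ generates a subgroup of finite index in $\cZ^r(f)$.
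\end{proof}

\subsection{Rank two: rigidity}

Together with Corollary~\ref{co.rank-one}, the next theorem proves Theorems~\ref{thm.A} and~\ref{thm.B}.

\begin{Theorem}\label{thm.rigidity}
Let $f$ be $C^r$, $r\in[1,\infty]$, and suppose that $\cZ^r(f)$ has rank two. Then $f$ is Anosov, $h$ is a homeomorphism, and $h$ and $h^{-1}$ are $C^q$ for every $q<r$.
\end{Theorem}

Choose $g\in\cZ^r(f)$ such that $\Lambda(f)$ and $\Lambda(g)$ are linearly independent, and let $\Gamma\cong\ZZ^2$ be generated by $f^2$ and $g^2$. Each $\lambda_i$ is positive on $\Gamma$. It is injective on $\Gamma$ by Lemma~\ref{l.discrete}, so $\lambda_i(\Gamma)$ is dense in $(0,\infty)$. The lattice $\Lambda(\Gamma)$ meets every open cone of $P$, so for each $i$ there is $a_i\in\Gamma$ with
$$\lambda_i(a_i)>1\qquad\text{and}\qquad\lambda_j(a_i)<1\quad\text{for }j\neq i.$$
By \eqref{eq.scaling}, $\lambda_c(a_c)^n\varphi(x,t)=\varphi(a_c^nx,\lambda_u(a_c)^nt)$, and the right side is bounded for $n\geq0$. Hence $\varphi\equiv0$, that is,
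\begin{equation}\label{eq.straight}
H(\Phi^i_tx)=H(x)+te_i\qquad\text{for both } i=s \text{ and } i=u.
\end{equation}

\begin{Proposition}\label{p.exponents}
For $a\in\Gamma$ and $j\in\{s,c,u\}$, the functions $\frac1n\beta^j_{a^n}$ converge uniformly to $\Lambda_j(a)$ as $n\to+\infty$.
\end{Proposition}

\begin{proof}
We drop the index $j$ from $\beta^j$. Assume $a\neq\Id$, and choose $b\in\Gamma$ such that $\Lambda(a)$ and $\Lambda(b)$ are linearly independent. The chain rule for $a\circ b=b\circ a$ reads
\begin{equation}\label{eq.chain}
\beta_a\circ b-\beta_a=\beta_b\circ a-\beta_b.
\end{equation}

We show that $\int\beta_a\,d\nu=\int\beta_a\,d\mu$ for every $a$-invariant probability measure $\nu$. By \eqref{eq.chain}, the $a$-invariant measures $b^k_*\nu$ all give $\beta_a$ the same integral. Passing to a limit of their Ces\`aro averages, we may assume that $\nu$ is also $b$-invariant.

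Fix $i\in\{s,u\}$. For $\tau\in\RR$ and $\gamma\in\{a,b\}$, put
$$\nu_\tau=\int_0^1(\Phi^i_{t\exp\tau})_*\nu\,dt,\qquad M_\gamma(\tau)=\int\beta_\gamma\,d\nu_\tau.$$
Clearly $\nu_\tau\to\nu$ as $\tau\to-\infty$. By \eqref{eq.straight} and Lemma~\ref{l.measure}, $\nu_\tau\to\mu$ as $\tau\to+\infty$. So
$$\Delta_\gamma:=M_\gamma(+\infty)-M_\gamma(-\infty)=\int\beta_\gamma\,d\mu-\int\beta_\gamma\,d\nu$$
does not depend on $i$. By \eqref{eq.scaling}, $\gamma_*\nu_\tau=\nu_{\tau+\Lambda_i(\gamma)}$. Integrating \eqref{eq.chain} against $\nu_\tau$ therefore gives
$$M_a(\tau+\Lambda_i(b))-M_a(\tau)=M_b(\tau+\Lambda_i(a))-M_b(\tau).$$
For a continuous function $M$ with finite limits at $\pm\infty$, and any $p\in\RR$,
$$\int_{-T}^T\big(M(\tau+p)-M(\tau)\big)\,d\tau=\int_T^{T+p}M-\int_{-T}^{-T+p}M$$
tends to $p\,(M(+\infty)-M(-\infty))$ as $T\to\infty$. Hence
$$\Lambda_i(b)\,\Delta_a=\Lambda_i(a)\,\Delta_b\qquad\text{for }i=s,u.$$
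A vector of $P$ is determined by these two coordinates, so $\Delta_a\Lambda(b)=\Delta_b\Lambda(a)$. By linear independence $\Delta_a=0$, as required.

Since all $a$-invariant probability measures give the continuous function $\beta_a$ the same integral, its Birkhoff averages $\frac1n\beta_{a^n}$ converge uniformly to a constant. This constant is $\lim\frac1n\log|a^n(I)|$ for any nondegenerate $j$-arc $I$. If $\Lambda_j(a)>0$, take $I$ with $|H_j(I)|=1$. Working with a lift of $a$, we have $|H_j(a^n(I))|=\lambda_j(a)^n$, so the constant is $\Lambda_j(a)$ by \eqref{eq.length}. Otherwise $\Lambda_j(a)<0$, and we apply this to $a^{-1}$, using $\beta_{a^n}=-\beta_{a^{-n}}\circ a^n$.
\end{proof}

\begin{Corollary}\label{co.anosov}
The map $f$ and all elements of $\Gamma\setminus\{\Id\}$ are Anosov. The map $H$ is a homeomorphism, and sends the leaves of $\cF^i$ onto the lines parallel to $e_i$ for $i=s,c,u$.
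\end{Corollary}

\begin{proof}
By Proposition~\ref{p.exponents}, each element of $\Gamma\setminus\{\Id\}$ uniformly expands or contracts each $E^j$. In particular $f$ uniformly expands $E^c$. Since $F$ permutes the fibers of $H$, which are $c$-arcs of length at most $K$, all fibers are points. The last assertion follows from \eqref{eq.straight} and Corollary~\ref{co.monotone}.
\end{proof}

\begin{Proposition}\label{p.leafwise}
Suppose that $1<r<\infty$, and let $i\in\{s,c,u\}$. The curves $t\mapsto H^{-1}(z+te_i)$ are $C^r$, uniformly in $z$. Their derivative at $t=0$ is a nonzero vector of $E^i$ which depends continuously on $z$.
\end{Proposition}

\begin{proof}
Write $a=a_i$, $e=e_i$ and $\beta=\beta^i$. By Proposition~\ref{p.exponents}, $\cF^i$ is the unstable foliation of the Anosov map $a$, so its leaves are uniformly $C^r$. By Lemma~\ref{l.density}, we can define
$$\rho_x(y)=\lim_{n\to+\infty}\exp\big(\beta_{a^{-n}}(y)-\beta_{a^{-n}}(x)\big),\qquad y\in\cF^i(x).$$
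Let $m_x$ be the measure on $\cF^i(x)$ with density $\rho_x$ with respect to arclength. Moving $x$ along its leaf multiplies $m_x$ by a constant. For $b\in\Gamma$, the chain rule for $a^{-n}\circ b=b\circ a^{-n}$, together with $\beta_b(a^{-n}y)-\beta_b(a^{-n}x)\to0$, gives
$$\rho_{bx}(by)\exp\beta_b(y)=\rho_x(y)\exp\beta_b(x).$$
Thus $b_*m_x$ is a constant multiple of $m_{bx}$. So the ratio of the masses of two arcs in one leaf is well defined and $\Gamma$-invariant. In particular, the continuous function
$$Q(z,t)=\frac{m_x\big(H^{-1}[z+te,z+2te]\big)}{m_x\big(H^{-1}[z,z+te]\big)},\qquad x=H^{-1}(z),$$
on $\TT^3\times(0,\infty)$ satisfies $Q(A_bz,\lambda_i(b)t)=Q(z,t)$ for all $b\in\Gamma$.

\begin{Claim}
The function $Q$ is identically $1$.
\end{Claim}

\begin{proof}[Proof of the claim]
The Fourier coefficients of $Q$ in the variable $z$ satisfy
$$|\widehat Q(k,\lambda_i(b)t)|=|\widehat Q(L_b^Tk,t)|.$$
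Choose distinct $b_n\in\Gamma$ with $\lambda_i(b_n)\to1$. For $k\neq0$, the integer vectors $L_{b_n}^Tk$ are distinct, because their products with $e$ are the numbers $\lambda_i(b_n)\,k\cdot e$, which are distinct by \eqref{eq.irrational}. Continuity in $t$ and the Riemann--Lebesgue lemma give $\widehat Q(k,t)=0$. So $Q$ depends only on $t$. As $\lambda_i(\Gamma)$ is dense, $Q$ is a constant $\omega>0$.

The preimages of four consecutive segments of equal length now have masses in the proportion $1:\omega:\omega^2:\omega^3$. Grouping them in pairs gives $\omega=(\omega^2+\omega^3)/(1+\omega)=\omega^2$, so $\omega=1$.
\end{proof}

Let $x=H^{-1}(z)$. Parametrize $\cF^i(x)$ by arclength as $\sigma\mapsto y_x(\sigma)$, with $y_x(0)=x$ and $H_i$ increasing, and put $\xi_x(\sigma)=\int_0^\sigma\rho_x\circ y_x$. By the claim, the coordinate $\xi_x$ of the point $H^{-1}(z+te)$ is a continuous function of $t$ which preserves midpoints. It vanishes at $0$, so it is linear:
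$$H^{-1}(z+te)=y_x\big(\xi_x^{-1}(c(z)t)\big),\qquad c(z)=m_x\big(H^{-1}[z,z+e]\big).$$
The function $c$ is positive and continuous on $\TT^3$. On bounded intervals, $y_x$ and $\xi_x$ are uniformly $C^r$ and $\xi_x'$ is bounded away from zero, by Lemma~\ref{l.density}. By \eqref{eq.length}, only a fixed bounded interval of $\sigma$ is needed for $|t|\leq1$. As $z$ is arbitrary, the curves are uniformly $C^r$. Their derivative at $0$ is $c(z)y_x'(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigidity}]
By Corollary~\ref{co.anosov}, only the regularity remains to be proved.

Let $1<r<\infty$. By Proposition~\ref{p.leafwise}, the three partial derivatives of $H^{-1}$ in the basis $e_s,e_c,e_u$ are continuous and linearly independent. So $H^{-1}$ is a $C^1$ diffeomorphism. Lemma~\ref{l.bernstein}, applied to the coordinates of $H^{-1}-\Id$, shows that it is $C^q$ for all $q<r$, and $C^r$ if $r$ is not an integer. The same holds for $H$ by the inverse function theorem. If $r=\infty$, we apply this for every finite $r$.

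Finally let $r=1$. Consider a short nondegenerate $i$-arc $I$, put $t=|H(I)|$, and choose $n$ with $1\leq\lambda_i(a_i)^nt<\lambda_i(a_i)$. Then $|a_i^n(I)|$ is bounded above by \eqref{eq.length}, and away from zero by uniform continuity of $H$. Proposition~\ref{p.exponents} gives $\log|I|=-n\Lambda_i(a_i)+o(n)$, that is, $|I|=t^{1+o(1)}$ uniformly as $t\to0$. By transversality, two points at small distance $d$ are joined by an $s$-arc, a $c$-arc and a $u$-arc of lengths $O(d)$, and the same is true for the linear foliations. So $H$ and $H^{-1}$ are H\"older of every exponent less than $1$.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{l.density} and~\ref{l.bernstein}}\label{s.appendix}

\begin{proof}[Proof of Lemma~\ref{l.density}]
The unstable leaves are uniformly $C^r$ by the stable manifold theorem \cite{HPS}. Parametrize the leaf of $a^{-n}x$ by arclength, with origin at $a^{-n}x$, and let $T_n:[-R,R]\to\RR$ represent $a^{-n}$. Then $T_n(0)=0$ and $|T_n'|\leq C\kappa^n$ for some $\kappa<1$. The functions in the statement are
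$$S_n=\log\frac{T_n'}{T_n'(0)}=\sum_{k=0}^{n-1}\psi_k\circ T_k,$$
where $\psi_k$ is the function $\log\|Da^{-1}|_E\|$ on the $k$-th leaf, minus its value at the origin. The $\psi_k$ are uniformly bounded in $C^{r-1}$.

It suffices to show that $\|\psi_k\circ T_k\|_{C^q}$ decays exponentially for $q=r-1$. For $q=\min\{1,r-1\}$ this norm is $O(\kappa^{qk})$. Suppose that it decays exponentially for an integer $q$ with $1\leq q<r-1$. Then $S_n$ is bounded in $C^q$, so $T_n'=T_n'(0)\exp S_n$ is $O(\kappa^n)$ in $C^q$. Hence $(\psi_k\circ T_k)'=(\psi_k'\circ T_k)\,T_k'$ is $O(\kappa^k)$ in $C^{\min\{q,r-2\}}$. This gives the decay with $\min\{q+1,r-1\}$ in place of $q$, and we conclude by induction. All constants are independent of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.bernstein}]
Take a Schwartz function $\eta$ on $\RR$ whose Fourier transform has compact support and equals $1$ near $0$. Its integral is $1$ and its higher moments vanish. The operators
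$$P^i_nw(z)=\int_\RR w(z+2^{-n}te_i)\,\eta(t)\,dt$$
are uniformly bounded on $C^0(\TT^3)$, and Taylor's formula gives $\|P^i_nw-w\|_{C^0}=O(2^{-nr})$. So $w_n=P^s_nP^c_nP^u_nw$ satisfies $\|w_n-w\|_{C^0}=O(2^{-nr})$. Moreover $w_n$ is a trigonometric polynomial of degree $O(2^n)$. Bernstein's inequality for derivatives of trigonometric polynomials, with interpolation for non-integer $q$, yields
$$\|w_{n+1}-w_n\|_{C^q}=O(2^{n(q-r)})\qquad\text{for each }q\geq0.$$
This is summable when $q<r$, so $w$ is $C^q$. If $r=m+\alpha$ with $m$ an integer and $0<\alpha<1$, the cases $q=m$ and $q=m+1$ give
$$|D^mw(z)-D^mw(z')|\leq C\sum_{n\geq0}2^{-n\alpha}\min\{1,2^n|z-z'|\}=O(|z-z'|^\alpha),$$
so $w$ is $C^r$.
\end{proof}

\end{document}
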